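# A resolvent proof that the A, B and D Frobenius potentials give the dispersionless KP and BKP hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basalaev, Dunin-Barkowski and Natanzon proved that the second derivatives of the $A_N$, $B_N$ and $D_N$ Frobenius potentials stabilize as $N$ grows. The limits define the dispersionless KP hierarchy, the dispersionless BKP hierarchy and a reduction of the dispersionless two-component BKP hierarchy. We prove the whole theorem from the definition of the potentials, using only elementary algebra. Flatness of the coordinates follows from the symmetry of a Toeplitz matrix about its antidiagonal. The Fay identity is the resolvent identity, integrated once. Type D reduces to type A by one division with remainder.

## 1. Introduction

### Known proofs

The theorem is due to Basalaev, Dunin-Barkowski and Natanzon [BDN]. Their proof imports the Noumi–Yamada formulas for the flat coordinates and potentials, and Buryak's inversion formula from open Gromov–Witten theory. They prove stabilization first. They then obtain the Fay identity by a separate computation with the Euler field, and they treat type D by comparing the Noumi–Yamada formulas of types A and D.

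An older route to the same formulas goes through tau functions. In type A one constructs a special solution of the dispersionless Lax equations and identifies the potential with a restriction of the logarithm of its tau function [DVV, K]. One then applies the dispersionless Fay identity [TT, CK, Te]. Natanzon [N] used this link to compute the A and B potentials. The corresponding tools for type D are in [T1, T2].

More recently, Rejeb [R] computed the Hessians of Hurwitz–Frobenius potentials, and Basalaev [B2] extended the theorem to genus zero Hurwitz spaces. Ma [M] reproved that extension, including the A and D cases, from the tau-structure of an infinite-dimensional Frobenius manifold. These results are more general than the theorem considered here, and they use more machinery.

### What is new

The contribution is the proof. Its only outside input is the existence of the Frobenius potentials, which is needed to state the theorem. It imports no formula for flat coordinates or potentials. It uses no residues, no compositional inversion of series, no Euler field, no Lax equations and no tau functions. Stabilization, the Fay identities and the enumerative formulas all come from one product formula.

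Several ingredients are classical.

- The generating functions are those of the Faber polynomials and Grunsky coefficients; see [CK, Te].
- The recursive description of the polynomials $\varphi_\alpha$ below goes back to [DVV]. A version of it is also used in [BDN].
- The product formula, Lemma (c), and its proof are in [BMRWZ, §3.3]. That paper goes from the Hirota equations to associativity. We use the formula in the opposite direction.
- The expansion of the logarithm and the $\hbar$-substitution in Section 6 are as in [NZ].
- The chain-rule argument for compatibility is standard; compare [Du, Lecture 6] and [B1].

The simplification is to *define* coordinates by a Faber polynomial and to prove them flat by a Toeplitz symmetry. The product formula then gives the second derivatives of the potential at once. I have not seen this flatness argument, or the treatment of type D in Section 5, elsewhere.

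## 2. Definitions and statement

### 2.1. The construction

Write $\partial_\alpha=\partial/\partial t_\alpha$. A *Frobenius potential* is a power series $F(t)$ with two properties. The matrix $\eta_{\alpha\beta}=\partial_1\partial_\alpha\partial_\beta F$ is constant and invertible. The functions $c_{\alpha\beta}^\gamma=\sum_\mu\eta^{\gamma\mu}\partial_\mu\partial_\alpha\partial_\beta F$ are the structure constants of an associative product $\circ$ (the WDVV equations).

We always discard the terms of $F$ of degree at most two. In the *dual coordinates* $u_\gamma=\partial_1\partial_\gamma F=\sum_\mu\eta_{\gamma\mu}t_\mu$ we have
$$c_{\alpha\beta}^\gamma=\frac{\partial}{\partial u_\gamma}\bigl(\partial_\alpha\partial_\beta F\bigr).\tag{1}$$

Let $(F_N)$ be a sequence of Frobenius potentials whose variables are indexed by an increasing sequence of finite sets. Write each $\partial_\alpha\partial_\beta F_N$ in the dual coordinates. Call the pair $(\alpha,\beta)$ *stable* if, for every $m$, the Taylor polynomial of degree $m$ of this series is independent of $N$ for large $N$. Denote the limit by $P_{\alpha\beta}(u)$.

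The *associated system*, for an unknown function $f(t)$, has one equation for each stable pair:
$$\partial_\alpha\partial_\beta f=P_{\alpha\beta}(u),\qquad\text{where now } u_\gamma=\partial_1\partial_\gamma f.\tag{2}$$
It implies $\partial_\gamma u_\nu=\partial_1P_{\nu\gamma}$. The system is *compatible* if this substitution turns every condition $\partial_\gamma P_{\alpha\beta}=\partial_\beta P_{\alpha\gamma}$ into an identity.

### 2.2. The three series

Consider the unfoldings
$$A_N\ (N\ge1):\qquad \Lambda=\frac{x^{N+1}}{N+1}+\sum_{k=1}^Nv_kx^{k-1},$$
$$D_N\ (N\ge4):\qquad \Lambda=W(X)-\tfrac12Xy^2+v_0y,\qquad W(X)=\frac{X^{N-1}}{2N-2}+\sum_{k=1}^{N-1}v_kX^{k-1}.$$
The index $0$ in type D is called $N$ in [BDN]. The remark at the end of Section 5 compares the normalizations.

The *Jacobi algebra* is $\mathbb C[x]/(\partial_x\Lambda)$ in type A and $\mathbb C[X,y]/(\partial_X\Lambda,\partial_y\Lambda)$ in type D. The monomials $\partial\Lambda/\partial v_k$ form a basis of it. Let $\ell$ denote the coefficient of $x^{N-1}$, respectively $X^{N-2}$, in this basis.

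Coordinates $t$ on the parameter space are *flat* if the nondegenerate matrix $\ell(\partial_\alpha\Lambda\,\partial_\beta\Lambda)$ is constant. Flat coordinates are unique up to an affine change, so the condition $t_\alpha=v_\alpha+O(v^2)$ determines them. The potentials $F_{A_N}$ and $F_{D_N}$ are defined in these coordinates by
$$\partial_\alpha\partial_\beta\partial_\gamma F=\ell(\partial_\alpha\Lambda\,\partial_\beta\Lambda\,\partial_\gamma\Lambda).\tag{3}$$
In type B one sets
$$F_{B_N}(t_1,\dots,t_N)=F_{A_{2N-1}}(t_1,0,t_2,0,\dots,t_N).$$
It is classical that these formulas define Frobenius potentials [S, Du, Z].

### 2.3. The three hierarchies

As in [BDN], we take the hierarchies in Fay form [TT, T2]. Put
$$D(z)=\sum_{k\ge1}\frac{z^{-k}}k\,\partial_{T_k},\qquad D^B(z)=\sum_{k\ \mathrm{odd}}\frac{z^{-k}}k\,\partial_{T_k}.$$

The *dispersionless KP hierarchy* is
$$e^{D(z)D(w)\mathcal F}=\frac{\hat p(z)-\hat p(w)}{z-w},\qquad \hat p(z)=z-D(z)\partial_{T_1}\mathcal F.\tag{4}$$
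The *full KP hierarchy* is (4) with $D(z)$ replaced by
$$\Delta(z)=\frac{e^{\hbar D(z)}-1}{\hbar}=:\sum_{k\ge1}\frac{z^{-k}}k\,\partial^\hbar_k .$$

The *dispersionless BKP hierarchy* is
$$e^{4D^B(z)D^B(w)\mathcal F}=\frac{\hat q(z)-\hat q(w)}{z-w}\cdot\frac{z+w}{\hat q(z)+\hat q(w)},\qquad \hat q(z)=z-2D^B(z)\partial_{T_1}\mathcal F.\tag{5}$$

The *reduced two-component BKP hierarchy* of [BDN, §7] keeps only the first time $\bar T_1$ of the second component. It consists of (5) together with
$$\hat q(z)\,D^B(z)\partial_{\bar T_1}\mathcal F=\partial_{T_1}\partial_{\bar T_1}\mathcal F.\tag{6}$$

### 2.4. The theorem

For indeterminates $u_1,u_2,\dots$ put
$$p(z)=z-\sum_{\gamma\ge1}u_\gamma z^{-\gamma}.$$
Define polynomials $G_{\alpha\beta}(u)$ by
$$G(z,w)=\sum_{\alpha,\beta\ge1}G_{\alpha\beta}z^{-\alpha}w^{-\beta}=\log\frac{p(z)-p(w)}{z-w}=\log\Bigl(1+\sum_{i,j\ge1}u_{i+j-1}z^{-i}w^{-j}\Bigr).\tag{7}$$
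Thus $G_{\alpha\beta}$ vanishes at $u=0$ and involves only $u_1,\dots,u_{\alpha+\beta-1}$.

A star denotes the substitution $(u_1,u_2,u_3,\dots)\mapsto(u_1,0,u_2,0,u_3,\dots)$. Put
$$q(z)=p^*(z)=z-\sum_{\gamma\ge1}u_\gamma z^{1-2\gamma},\qquad H_{\alpha\beta}=G^*_{2\alpha-1,2\beta-1},\qquad \frac1{q(z)}=\sum_{\alpha\ge1}K_\alpha z^{1-2\alpha}.$$
The polynomial $K_\alpha$ involves only $u_1,\dots,u_{\alpha-1}$.

Finally, let $\Pi_{\alpha\beta}(\gamma_1,\dots,\gamma_m)$ count the pairs of sequences of positive integers $(i_1,\dots,i_m)$ and $(j_1,\dots,j_m)$ that have sums $\alpha$ and $\beta$ and satisfy $i_k+j_k=\gamma_k+1$ for all $k$.

**Theorem** (Basalaev, Dunin-Barkowski, Natanzon).

**(i) Stabilization.** For $\alpha,\beta\ge1$,
$$\begin{aligned}
\partial_\alpha\partial_\beta F_{A_N}&=G_{\alpha\beta}(u)&&\text{if }\alpha+\beta\le N+1,\\
\partial_\alpha\partial_\beta F_{B_N}&=H_{\alpha\beta}(u)&&\text{if }\alpha+\beta\le N+1,\\
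\partial_\alpha\partial_\beta F_{D_N}&=H_{\alpha\beta}(u)&&\text{if }\alpha+\beta\le N,\\
\partial_0\partial_\alpha F_{D_N}&=u_0K_\alpha(u)&&\text{if }\alpha\le N-1.
\end{aligned}$$
The dual coordinates are $u_\gamma=t_{N+1-\gamma}$ in types A and B. In type D they are $u_0=t_0$ and $u_\gamma=t_{N-\gamma}$ for $1\le\gamma\le N-1$.

**(ii) Identification.**

- In type A, the system (2) is dispersionless KP, with $T_k=t_k/k$ and $f=\mathcal F$. Replacing each $\partial_{T_k}$ by $\partial_k^\hbar$ turns it into full KP.
- In type B, it is dispersionless BKP, with $T_{2k-1}=t_k/(2k-1)$ and $f=2\mathcal F$.
- In type D, it is the reduced two-component BKP hierarchy, with the substitutions of type B and $\bar T_1=t_0$.

**(iii) Enumeration.** For $\alpha,\beta$ in the ranges of (i), and dual coordinates $u_{\gamma_k}$ with all $\gamma_k\ge1$,
$$\frac{\partial^m(\partial_\alpha\partial_\beta F)}{\partial u_{\gamma_1}\cdots\partial u_{\gamma_m}}\bigg|_{u=0}=(-1)^{m-1}(m-1)!\cdot
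\begin{cases}\Pi_{\alpha\beta}(\gamma_1,\dots,\gamma_m)&\text{in type A},\\ \Pi_{2\alpha-1,2\beta-1}(2\gamma_1-1,\dots,2\gamma_m-1)&\text{in types B, D}.\end{cases}$$

**(iv) Compatibility.** The system (2) is compatible for every sequence of Frobenius potentials in which all pairs are stable. It is also compatible in type D, where $(0,0)$ is the only unstable pair.

We prove (i) by the following rule. By (3), the $c^\gamma_{\alpha\beta}$ are the structure constants of the Jacobi algebra in the basis $\partial_\gamma\Lambda$. So (1) shows, for any polynomial $P$ in the dual coordinates with $P(0)=0$, that
$$\partial_\alpha\Lambda\cdot\partial_\beta\Lambda=\sum_\gamma\frac{\partial P}{\partial u_\gamma}\,\partial_\gamma\Lambda\ \text{ in the Jacobi algebra}\quad\Longrightarrow\quad\partial_\alpha\partial_\beta F=P.\tag{8}$$

## 3. The resolvent

Define polynomials $L_n$ and $\varphi_n$ in $x,u_1,u_2,\dots$ by
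$$-\log\frac{p(z)-x}z=\sum_{n\ge1}L_nz^{-n},\qquad \Phi(z)=\frac1{p(z)-x}=\sum_{n\ge1}\varphi_nz^{-n},\tag{9}$$
and put $\varphi_n=0$ for $n\le0$. At $u=0$ we have $L_n=x^n/n$ and $\varphi_n=x^{n-1}$ for $n\ge1$.

**Lemma.**

(a) $\partial_xL_n=\varphi_n$ and $\partial L_n/\partial u_\gamma=\varphi_{n-\gamma}$.

(b) $\varphi_1=1$ and $x\varphi_\alpha=\varphi_{\alpha+1}-\sum_{\gamma=1}^{\alpha-1}u_\gamma\varphi_{\alpha-\gamma}$ for $\alpha\ge1$. In particular, $\varphi_\alpha$ is monic of degree $\alpha-1$ in $x$.

(c) $\displaystyle\varphi_\alpha\varphi_\beta=\sum_{\gamma=1}^{\alpha+\beta-1}\frac{\partial G_{\alpha\beta}}{\partial u_\gamma}\,\varphi_\gamma$.

*Proof.* For (a), differentiate the first series in (9). For (b), compare coefficients in $(p(z)-x)\Phi(z)=1$. For (c), compare coefficients in the resolvent identity
$$\Phi(z)\Phi(w)=\frac{\Phi(w)-\Phi(z)}{p(z)-p(w)}=\sum_{\gamma\ge1}\frac{w^{-\gamma}-z^{-\gamma}}{p(z)-p(w)}\,\varphi_\gamma=\sum_{\gamma\ge1}\frac{\partial G(z,w)}{\partial u_\gamma}\,\varphi_\gamma .$$
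The quotients are power series in $z^{-1},w^{-1}$: each numerator is divisible by $z-w$, and $p(z)-p(w)$ is $z-w$ times an invertible series. ∎

## 4. Proof of (i) in types A and B

**Coordinates.** Put $t_\alpha=u_{N+1-\alpha}$ for $1\le\alpha\le N$. By (a), $L_{N+1}$ depends only on $x$ and these variables, and
$$\partial_\alpha L_{N+1}=\varphi_\alpha .$$
This polynomial is monic of degree $\alpha-1$ and equals $x^{\alpha-1}$ at $t=0$. Also $L_{N+1}=x^{N+1}/(N+1)$ at $t=0$. Hence $L_{N+1}$ is the $A_N$ unfolding $\Lambda$, with
$$v_k=t_k+(\text{terms of degree}\ge2\text{ in }t_{k+1},\dots,t_N).$$
So $t$ is a coordinate system with $t=v+O(v^2)$. By (a), the Jacobi algebra is $\mathbb C[x]/(\varphi_{N+1})$. It has the basis $\varphi_1,\dots,\varphi_N$, on which $\ell(\varphi_\alpha)=\delta_{\alpha,N}$.

**Flatness.** By (b), multiplication by $x$ has a Toeplitz matrix in this basis. Define a symmetric bilinear form on the algebra by $\langle\varphi_\alpha,\varphi_\beta\rangle=\delta_{\alpha+\beta,N+1}$. For $1\le\alpha,\beta\le N$, part (b) and $\varphi_{N+1}=0$ give
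$$\langle x\varphi_\alpha,\varphi_\beta\rangle=\delta_{\alpha+\beta,N}-\sum_{\gamma\ge1}u_\gamma\,\delta_{\alpha+\beta,\,N+1+\gamma}.$$
This is symmetric in $\alpha$ and $\beta$. So multiplication by $x$ is self-adjoint, and therefore so is multiplication by any element of the algebra. Thus $\langle a,b\rangle=\langle1,ab\rangle=\ell(ab)$, that is,
$$\ell(\varphi_\alpha\varphi_\beta)=\delta_{\alpha+\beta,N+1}\qquad(1\le\alpha,\beta\le N).\tag{10}$$
So the $t_\alpha$ are the normalized flat coordinates, and the $u_\gamma$ are the dual coordinates.

**Second derivatives.** If $\alpha+\beta\le N+1$, only $\varphi_1,\dots,\varphi_N$ occur in (c). Rule (8) gives $\partial_\alpha\partial_\beta F_{A_N}=G_{\alpha\beta}$.

**Type B.** At the point $(t_1,0,t_2,\dots,0,t_N)$, the dual coordinates of $A_{2N-1}$ are $(u_1,0,u_2,\dots,0,u_N)$, where $u_\gamma=t_{N+1-\gamma}$. The condition $(2\alpha-1)+(2\beta-1)\le2N$ is the same as $\alpha+\beta\le N+1$. Under this condition, the type A formula restricts to $\partial_\alpha\partial_\beta F_{B_N}=H_{\alpha\beta}$. ∎

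## 5. Proof of (i) in type D

**Coordinates.** Since $q$ is odd, the substitution $(z,x)\mapsto(-z,-x)$ in the starred version of (9) shows that $L_n^*$ and $\varphi_{n+1}^*$ have the parity of $n$ as polynomials in $x$. We may therefore write
$$L^*_{2N-2}=W(x^2),\qquad\varphi^*_{2\alpha-1}=\psi_\alpha(x^2),$$
where $\psi_\alpha(X)$ is monic of degree $\alpha-1$.

Put $t_\alpha=u_{N-\alpha}$ for $1\le\alpha\le N-1$, and $t_0=u_0=v_0$. By (a), $\partial_\alpha W=\psi_\alpha$. As in Section 4, $W(X)-\frac12Xy^2+t_0y$ is the $D_N$ unfolding $\Lambda$, written in coordinates $t=v+O(v^2)$. We have $\partial_0\Lambda=y$ and $\partial_\alpha\Lambda=\psi_\alpha$. The relations of the Jacobi algebra are
$$y^2=2W'(X),\qquad Xy=t_0 .$$

**Flatness.** The first relation gives $\ell(y^2)=1$. The second gives $yX^k=t_0X^{k-1}$ for $k\ge1$, so
$$\ell\bigl(y\,h(X)\bigr)=0\qquad\text{whenever }\deg h\le N-2.\tag{11}$$
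In particular, $\ell(y\psi_\alpha)=0$ for $1\le\alpha\le N-1$.

For $1\le\alpha,\beta\le N-1$, divide with remainder:
$$\psi_\alpha\psi_\beta=2XW'\cdot Q+R,\qquad\deg Q\le N-3,\quad\deg R\le N-2.\tag{12}$$
In the Jacobi algebra, $2XW'=Xy^2=t_0y$. So (11) gives $\ell(\psi_\alpha\psi_\beta)=\ell(R)$.

Now put $X=x^2$ in (12). By (a), $2XW'$ becomes $x\varphi^*_{2N-2}$. Hence $R(x^2)$ represents $\varphi^*_{2\alpha-1}\varphi^*_{2\beta-1}$ in the Jacobi algebra of $A_{2N-3}$, and it has degree at most $2N-4$. By (10), its coefficient of $x^{2N-4}$ is $\delta_{\alpha+\beta,N}$. That coefficient is $\ell(R)$, so
$$\ell(\psi_\alpha\psi_\beta)=\delta_{\alpha+\beta,N}.$$
Again the $t_\alpha$ are the normalized flat coordinates, and the $u_\gamma$ are the dual coordinates.

**Second derivatives.** Apply the star to (c) for the indices $2\alpha-1,2\beta-1$, and take the even part in $x$:
$$\psi_\alpha\psi_\beta=\sum_{\gamma=1}^{\alpha+\beta-1}\frac{\partial H_{\alpha\beta}}{\partial u_\gamma}\,\psi_\gamma .$$
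The polynomial $H_{\alpha\beta}$ does not involve $u_0$. So for $\alpha+\beta\le N$, rule (8) gives $\partial_\alpha\partial_\beta F_{D_N}=H_{\alpha\beta}$.

The even part in $x$ of $\Phi^*(z)$ is
$$\Psi=\sum_{\gamma\ge1}\psi_\gamma z^{1-2\gamma}=\frac q{q^2-X}.$$
Multiply $(q^2-X)\Psi=q$ by $y/q^2$ and use $Xy=u_0$. This gives
$$y\Psi=\frac yq+\frac{u_0\Psi}{q^2}=\frac{\partial(u_0/q)}{\partial u_0}\,y+\sum_{\gamma\ge1}\frac{\partial(u_0/q)}{\partial u_\gamma}\,\psi_\gamma .$$
Take the coefficient of $z^{1-2\alpha}$ with $\alpha\le N-1$. Only terms with $\gamma<\alpha$ contribute, and rule (8) gives $\partial_0\partial_\alpha F_{D_N}=u_0K_\alpha$. ∎

The remaining pair $(0,0)$ is unstable. Indeed, $\eta_{00}=1$, so $\partial_0^2F_{D_N}$ contains the linear term $t_1=u_{N-1}$.

**Remark (normalization).** The unfolding displayed in [BDN] is
$$\frac{X^{N-1}}{N-1}+Xy^2+\sum_{k<N}v_kX^{k-1}+v_Ny.$$
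It becomes our $2\Lambda$ under $(y,v_k,v_N)\mapsto(iy,2v_k,-2iv_0)$. The theorems of [BDN] are stated for a rescaled potential. In our indexing, that potential is determined by
$$F_{D_N}|_{t_0=0}=F_{B_{N-1}},\qquad\partial_0F_{D_N}=t_0v_1$$
(see [BDN, §4]). Ours has both properties. For the first, $2XW'=0$ in the Jacobi algebra at $t_0=0$, so the division argument applies equally to $\psi_\alpha\psi_\beta\psi_\gamma$. The second follows from $K_\alpha=\psi_\alpha(0)=\partial_\alpha v_1$ and $\partial_0^3F_{D_N}=\ell(2yW')=0$.

## 6. Proof of (ii) and (iii)

**Type A.** With $T_k=t_k/k$ we have $D(z)=\sum_kz^{-k}\partial_k$. For $f=\mathcal F$ and $u_\gamma=\partial_1\partial_\gamma f$ we get $\hat p=p$. The logarithm of (4) is therefore
$$\sum_{\alpha,\beta}\partial_\alpha\partial_\beta f\;z^{-\alpha}w^{-\beta}=G(z,w).$$
By (i), this is the system (2). The equivalence only compares coefficients, and $\partial_1^\hbar=\partial_{T_1}$. So it remains valid when every $\partial_{T_k}$ is replaced by $\partial_k^\hbar$. This gives the statement about full KP.

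**Type B.** Since $q$ is odd, $G^*(-z,-w)=G^*(z,w)$. Thus $G^*_{ij}=0$ when $i+j$ is odd, and
$$2\sum_{\alpha,\beta}H_{\alpha\beta}z^{1-2\alpha}w^{1-2\beta}=G^*(z,w)-G^*(z,-w)=\log\left(\frac{q(z)-q(w)}{z-w}\cdot\frac{z+w}{q(z)+q(w)}\right).$$
With $T_{2k-1}=t_k/(2k-1)$ and $f=2\mathcal F$, we have $D^B(z)=\sum_kz^{1-2k}\partial_k$ and $\hat q=q$. So the logarithm of (5) says exactly that $\partial_\alpha\partial_\beta f=H_{\alpha\beta}(u)$ for all $\alpha,\beta\ge1$.

**Type D.** The equations with $\alpha,\beta\ge1$ are those of type B. With $\bar T_1=t_0$, equation (6) reads
$$\sum_{\alpha\ge1}\partial_0\partial_\alpha f\;z^{1-2\alpha}=\frac{u_0}{q(z)}.$$
Its coefficients are the remaining equations $\partial_0\partial_\alpha f=u_0K_\alpha(u)$.

**Enumeration.** Expanding the last logarithm in (7) gives
$$G_{\alpha\beta}=\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{\gamma_1,\dots,\gamma_m}\Pi_{\alpha\beta}(\gamma_1,\dots,\gamma_m)\,u_{\gamma_1}\cdots u_{\gamma_m}.$$
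The numbers $\Pi_{\alpha\beta}$ are symmetric in the $\gamma_k$. So the $m$-th derivative at $0$ is $(-1)^{m-1}(m-1)!\,\Pi_{\alpha\beta}(\gamma_1,\dots,\gamma_m)$. Together with (i) and the definition of $H_{\alpha\beta}$, this proves (iii). ∎

## 7. Proof of (iv)

The chain rule and the substitution $\partial_\gamma u_\nu=\partial_1P_{\nu\gamma}$ give
$$\partial_\gamma P_{\alpha\beta}=\sum_\kappa\left(\sum_\nu\frac{\partial P_{\alpha\beta}}{\partial u_\nu}\,\frac{\partial P_{\nu\gamma}}{\partial u_\kappa}\right)\partial_1u_\kappa .$$
Fix $\kappa$ and a degree $m$. Since $(\alpha,\beta)$ is stable, only finitely many $\nu$ contribute to the bracket up to degree $m$. By (1), for large $N$ the bracket agrees up to degree $m$ with $\sum_\nu c_{\alpha\beta}^\nu c_{\nu\gamma}^\kappa$, computed from $F_N$.

This sum is the $\kappa$-component of $(\partial_\alpha\circ\partial_\beta)\circ\partial_\gamma$. It is symmetric in $\beta$ and $\gamma$, because $\circ$ is commutative and associative. As $m$ was arbitrary, $\partial_\gamma P_{\alpha\beta}=\partial_\beta P_{\alpha\gamma}$.

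In type D we must check that the missing $P_{00}$ is never needed. A nontrivial compatibility condition has $\beta\ne\gamma$, and neither $(\alpha,\beta)$ nor $(\alpha,\gamma)$ is $(0,0)$. So at most one of the three indices is $0$. If $\gamma=0$, then $P_{\alpha\beta}=H_{\alpha\beta}$ does not involve $u_0$, and the term $\nu=0$ is absent. The case $\beta=0$ is symmetric. The same argument therefore applies. ∎

## References

[B1] A. Basalaev, *On B-type family of Dubrovin–Frobenius manifolds and their integrable systems*, Lett. Math. Phys. 114 (2024).

[B2] A. Basalaev, *Genus zero Whitham hierarchy via Hurwitz–Frobenius manifolds*, arXiv:2507.07615.

[BDN] A. Basalaev, P. Dunin-Barkowski, S. Natanzon, *Integrable hierarchies associated to infinite families of Frobenius manifolds*, J. Phys. A 54 (2021) 115201; arXiv:2007.11974.

[BMRWZ] A. Boyarsky, A. Marshakov, O. Ruchayskiy, P. Wiegmann, A. Zabrodin, *On associativity equations in dispersionless integrable hierarchies*, Phys. Lett. B 515 (2001); arXiv:hep-th/0105260.

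[CK] R. Carroll, Y. Kodama, *Solution of the dispersionless Hirota equations*, J. Phys. A 28 (1995); arXiv:hep-th/9506007.

[Du] B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620, Springer, 1996, 120–348.

[DVV] R. Dijkgraaf, H. Verlinde, E. Verlinde, *Topological strings in $d<1$*, Nucl. Phys. B 352 (1991) 59–86.

[K] I. Krichever, *The dispersionless Lax equations and topological minimal models*, Comm. Math. Phys. 143 (1992) 415–429.

[M] S. Ma, *The stability limit of prepotentials for Hurwitz–Frobenius manifolds: an infinite-dimensional approach*, arXiv:2601.18152.

[N] S. Natanzon, *Formulas for $A_n$ and $B_n$-solutions of WDVV equations*, arXiv:hep-th/9904103.

[NZ] S. Natanzon, A. Zabrodin, *Formal solutions to the KP hierarchy*, J. Phys. A 49 (2016) 145206.

[R] C. Rejeb, *New formula for the prepotentials associated with Hurwitz–Frobenius manifolds and generalized WDVV equations*, arXiv:2312.00317.

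[S] K. Saito, *Period mapping associated to a primitive form*, Publ. RIMS 19 (1983) 1231–1264.

[T1] K. Takasaki, *Integrable hierarchy underlying topological Landau–Ginzburg models of D-type*, arXiv:hep-th/9305053.

[T2] K. Takasaki, *Dispersionless Hirota equations of two-component BKP hierarchy*, SIGMA 2 (2006) 057; arXiv:nlin/0604003.

[Te] L.-P. Teo, *Analytic functions and integrable hierarchies – characterization of tau functions*, arXiv:hep-th/0305005.

[TT] K. Takasaki, T. Takebe, *Integrable hierarchies and dispersionless limit*, Rev. Math. Phys. 7 (1995) 743–808.

[Z] J.-B. Zuber, *On Dubrovin topological field theories*, Mod. Phys. Lett. A 9 (1994) 749–760.
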